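\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{probl}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem \ref{inj}}
\newtheorem*{theoremB}{Theorem \ref{count}}
\newtheorem*{theoremC}{Corollary \ref{nogap}}
\newtheorem*{theoremD}{Theorem \ref{real}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\leq_{\K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Hom}{\operatorname{Hom}}
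\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\title{On limit models and indecomposable ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study limit models in abstract elementary classes of modules that are closed under pushouts. In such a class, a $\lambda$-limit model is isomorphic to the $(\lambda,\lambda)$-limit model exactly when it is injective. Boney and VanDieren conjectured that the cofinalities for which this isomorphism holds form an interval. We show that for these classes the failure of the conjecture is equiconsistent with a measurable cardinal.

\begin{theorem*}\
\begin{enumerate}
\item If there is no inner model with a measurable cardinal, then the conjecture holds for every abstract elementary class of modules closed under pushouts.
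\item If $\theta$ is measurable, then there is a tame stable class of this kind with exactly two $\lambda$-limit models for each stability cardinal $\lambda$: one for cofinality $\theta$, and one for all other cofinalities.
\end{enumerate}
\end{theorem*}

We also extend Mazari-Armida's count of the limit models of $R$-modules to every $\aleph_0$-tame class closed under pushouts and to every stability cardinal.
\end{abstract}

\maketitle

\section{Introduction}

A limit model is the union of a chain of models of cardinality $\lambda$, each universal over the previous one. Kolman and Shelah \cite{KS} proposed these models as a replacement for saturated models in abstract elementary classes (AECs). Under amalgamation and joint embedding, the isomorphism type of a $\lambda$-limit model depends only on the cofinality of the chain. The basic question is therefore which cofinalities give isomorphic models.

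Mazari-Armida \cite{Ma} answered it for left $R$-modules with embeddings. His main theorem \cite[3.17]{Ma} says that there are exactly $n+1$ limit models in the stability cardinals $\lambda\geq(\card(R)+\aleph_0)^+$ if and only if $\aleph_n$ is the least infinite $\kappa$ such that $R$ is left $(<\kappa)$-noetherian. The long limit models are injective and isomorphic, while the short ones are pairwise distinct. The same division was later found by Beard \cite{Be1} for stable first-order theories. Beard and Mazari-Armida \cite{BeMa} found it for $\aleph_0$-tame AECs that carry an independence relation with uniqueness, extension, non-forking amalgamation, local character and continuity. For long limit models, tameness is not needed \cite{BoVa}, \cite{BeMa}, \cite{Be2}, but some form of continuity is always assumed.

These results support the following conjecture. Let $\Gamma_\lambda(\K)$ be the set of regular $\kappa\leq\lambda$ such that the $(\lambda,\kappa)$-limit model is isomorphic to the $(\lambda,\lambda)$-limit model. Let $\kappa^*_\lambda(\K)$ be the local character cardinal of splitting (Definition \ref{split}).

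\begin{conj}[{Boney and VanDieren \cite[1.1]{BoVa}}]\label{conj}
If $\K$ is an AEC that has amalgamation in $\lambda$ and is stable in $\lambda$, then $\Gamma_\lambda(\K)$ is a non-trivial interval of regular cardinals. Moreover, its minimum is $\kappa^*_\lambda(\K)$.
\end{conj}

We read ``non-trivial'' as non-empty, as one must when $\lambda=\aleph_0$. Vasey \cite[\S1.2, \S2.5]{Va} raised the parallel question for tame AECs: can there be gaps among the cofinalities at which splitting has local character?

Our first aim is to free the results of \cite{Ma} from the particular class of all modules. We work in an arbitrary \emph{pushout class}, that is, an AEC of modules in which strong embeddings can be pushed out along homomorphisms (Definition \ref{pushout}). The following needs no tameness, continuity or Baer criterion.

\begin{theoremA}
Let $\K$ be a pushout class stable in $\lambda$ and let $\kappa\leq\lambda$ be regular. Then $\kappa\in\Gamma_\lambda(\K)$ if and only if the $(\lambda,\kappa)$-limit model is injective, if and only if splitting has local character at $\kappa$.
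\end{theoremA}

Under $\aleph_0$-tameness we obtain the exact count. Unlike in \cite{BeMa}, continuity is not assumed. The main theorem of \cite{Ma} is a special case, and it holds for every stability cardinal $\lambda\geq\card(R)+\aleph_0$ (Corollary \ref{rmod}).

\begin{theoremB}
An $\aleph_0$-tame pushout class stable in $\lambda$ has exactly $|\Reg\cap[\aleph_0,\kappa^*_\lambda(\K))|+1$ non-isomorphic $\lambda$-limit models.
\end{theoremB}

Our second and main aim is to decide Conjecture \ref{conj} for all pushout classes. We show that a gap in $\Gamma_\lambda(\K)$ produces an indecomposable ultrafilter (Theorem \ref{gap}). This has the following consequences.

\begin{theoremC}
Let $\K$ be a pushout class stable in $\lambda$. If $\lambda\leq\aleph_\omega$, or if there is no inner model with a measurable cardinal, then Conjecture \ref{conj} holds for $\K$ and $\lambda$. If $\aleph_0\in\Gamma_\lambda(\K)$, then the least regular $\kappa\leq\lambda$ outside $\Gamma_\lambda(\K)$, if there is one, is measurable.
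\end{theoremC}

Conversely, every ultrafilter can be built into a class of modules.

\begin{theoremD}
For every non-principal ultrafilter $U$ there is a tame stable pushout class $\K_U$ such that, for every stability cardinal $\lambda$,
\[\Gamma_\lambda(\K_U)=\{\kappa\leq\lambda \text{ regular}: U\text{ is }\kappa\text{-indecomposable}\}.\]
\end{theoremD}

A measurable cardinal $\theta$ thus gives a class for which $\Gamma_\lambda$ consists of all regular cardinals $\kappa\leq\lambda$ except $\theta$. This refutes Conjecture \ref{conj} and gives a gap of the kind Vasey asked about. For pushout classes the large cardinal strength is necessary, and the bound $\aleph_\omega$ above is consistently sharp. With two measurable cardinals, short limit models of different cofinalities can also be isomorphic (Remark \ref{two}).

Outside module theory, the ``moreover'' clause of the conjecture fails in ZFC (Example \ref{orders}). We do not know whether a gap in a general AEC requires large cardinals.

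Several of our tools have precedents. Pushouts serve as an independence relation in \cite{LRV}, and long limit models are shown to be relatively injective in \cite{Ma} and \cite{MR}, by means of Baer-type criteria. The systems in the proof of Theorem \ref{gap} are a version of Hill's lemma (see \cite{GT}). Lemma \ref{test} is a diagonal argument in the style of Chase \cite{Ch}. Extensions of abelian groups were used to make Galois types non-local by Baldwin and Shelah \cite{BS}.

Section 2 collects the notions and elementary facts that we need. Section 3 contains the main results. It treats, in order, injective limit models, gaps, the classes $\K_U$, and the number of limit models.

\section{Basic Results and Notions}

\subsection{Ultrafilters} We write $\Reg$ for the class of infinite regular cardinals.

\begin{defin}
Let $\nu$ be regular. An ultrafilter $U$ on $\Sigma$ is \emph{$\nu$-indecomposable} if every $h:\Sigma\to\nu$ is bounded on a member of $U$. Equivalently, every increasing chain of length $\nu$ with union $\Sigma$ has a member in $U$. Otherwise $U$ is \emph{$\nu$-decomposable}.
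\end{defin}

An ultrafilter is \emph{uniform} if all its members have the same cardinality. The following results are surveyed in \cite[\S1, \S2]{Li}.

\begin{fact}\label{uf}\
\begin{enumerate}
\item The least $\nu$ such that a non-principal $U$ is $\nu$-decomposable is the completeness of $U$. A uniform ultrafilter on a regular $\nu$ is $\nu$-decomposable.
\item \cite{KP} If $\nu$ is regular, every uniform ultrafilter on $\nu^+$ is $\nu$-decomposable.
\item \cite[4.5]{Do} If there is no inner model with a measurable cardinal, every uniform ultrafilter on a cardinal $\kappa$ is $\nu$-decomposable for every regular $\nu<\kappa$.
\item \cite{BM} Relative to a supercompact cardinal, it is consistent that some uniform ultrafilter on $\aleph_{\omega+1}$ is $\aleph_n$-indecomposable for all $0<n<\omega$.
\end{enumerate}
\end{fact}

\subsection{Abstract elementary classes of modules} See \cite{Ba} for AECs and Galois types. Modules are left modules over a ring $R$, and $\LS(\K)\geq\card(R)+\aleph_0$. We write $\K_\lambda$ and $\K_{\leq\lambda}$ for the members of $\K$ of cardinality $\lambda$ and at most $\lambda$. By coherence and the chain axioms, the union of a $\subseteq$-chain of strong submodules of $N$ is a strong submodule of $N$. We use this without comment.

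\begin{defin}\label{pushout}
An AEC $\K$ of modules is a \emph{pushout class} if it contains a non-zero module, $0\lea M$ for all $M\in\K$, and the following holds. If $M\lea N$, $M'\in\K$ and $f:M\to M'$ is a homomorphism, then the pushout $N\sqcup_M M'$ is in $\K$ and $M'\to N\sqcup_M M'$ is a $\K$-embedding.
\end{defin}

\begin{example}
All modules, with embeddings or with pure embeddings, form a pushout class. So do flat modules and torsion abelian groups with pure embeddings, and more generally all the classes studied in \cite{MR}. The AECs $({}^\perp N,\prec_N)$ of \cite{BET} are pushout classes because ${}^\perp N$ is closed under extensions.
\end{example}

\begin{prop}\label{basic}
Let $\K$ be a pushout class, $X\in\K$ and $M\lea N\lea N'$.
\begin{enumerate}
\item $\K$ is closed under direct sums, and $M\lea M\oplus X\lea N\oplus X$.
\item $N/M\in\K$ and $N/M\lea N'/M$.
\item Every homomorphism $M\to X$ extends to a homomorphism $N\to X'$ for some $X\lea X'$.
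\item $\K$ has amalgamation, joint embedding and no maximal models.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), push out $0\lea X$ along $0\to M$ and $M\lea N$ along $M\to M\oplus X$. Infinite sums are unions of chains. For (2), push out $M\lea N$ along $M\to0$ and $N\lea N'$ along $N\to N/M$. Parts (3) and (4) follow from the definition and (1).
\end{proof}

The next two lemmas turn homomorphisms into $\K$-embeddings in a pushout class $\K$.

\begin{lemma}\label{graph}
Let $D\lea D'$ and let $q:D'\to D'/D$ be the quotient map. If $g:D'\to B$ is a homomorphism whose restriction to $D$ is a $\K$-embedding, then $(g,q):D'\to B\oplus D'/D$ is a $\K$-embedding.
\end{lemma}
\begin{proof}
The map $D'\to D'\sqcup_D B$ is a $\K$-embedding, being a pushout of $g|_D$. The maps $(g,q)$ on $D'$ and $(\id,0)$ on $B$ induce an isomorphism $D'\sqcup_D B\to B\oplus D'/D$.
\end{proof}

\begin{lemma}\label{swap}
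Let $N\lea N_1$ and $N'\lea N_1'$, and let $\bar c$, $\bar c'$ be sequences in $N$, $N'$. Suppose that $\varphi:N\to N_1'$ and $\psi:N'\to N_1$ are homomorphisms with $\varphi(\bar c)=\bar c'$ and $\psi(\bar c')=\bar c$. Then there is a $\K$-embedding of $N$ into a $\K$-extension of $N'$ that sends $\bar c$ to $\bar c'$.
\end{lemma}
\begin{proof}
Enlarging $N_1$, we may assume that $\psi$ is defined on $N_1'$. The map $x\mapsto(\varphi x,x)$ is a $\K$-embedding $N\to N_1'\oplus N_1$ by Lemma \ref{graph} with $D=0$. Follow it by the automorphism $(y,x)\mapsto(y,x-\psi y)$. The composite sends $\bar c$ to $(\bar c',0)$.
\end{proof}

Let $\lambda\geq\LS(\K)$ and let $M\lea M^+$ be in $\K_\lambda$. Then $M^+$ is \emph{universal over} $M$ if every $N\in\K_\lambda$ with $M\lea N$ has a $\K$-embedding into $M^+$ fixing $M$. For a limit ordinal $\delta<\lambda^+$, a \emph{$(\lambda,\delta)$-chain} is a continuous chain $(A_i)_{i<\delta}$ in $\K_\lambda$ with $A_{i+1}$ universal over $A_i$. Its union is a \emph{$(\lambda,\delta)$-limit model}.

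\begin{fact}[{\cite[2.9]{GV}, \cite[1.3.6]{SV}}]
Suppose $\K_\lambda$ has amalgamation, joint embedding and no maximal models. Then $\K$ is stable in $\lambda$ if and only if every $M\in\K_\lambda$ has a universal extension. Two $\lambda$-limit models whose lengths have the same cofinality are isomorphic.
\end{fact}

We write $L_\kappa$ for the $(\lambda,\kappa)$-limit model when $\lambda$ is understood. In a pushout class, if $M^+$ is universal over $M$ and $D\lea D'\in\K_{\leq\lambda}$, then every homomorphism $D\to M$ extends to $D'\to M^+$, by Proposition \ref{basic}(3). Also, every $X\in\K_{\leq\lambda}$ has a $\K$-embedding into $M^+$, since $M\oplus X$ has one.

\begin{defin}\label{split}
A Galois type $p$ over $M\in\K_\lambda$ \emph{splits over} $A\in\K_\lambda$ if there are $A\lea N_1,N_2\lea M$ and an isomorphism $h:N_1\to N_2$ fixing $A$ with $h(p|_{N_1})\neq p|_{N_2}$. \emph{Splitting has local character at $\kappa$} if, for every $(\lambda,\kappa)$-chain $(A_i)_{i<\kappa}$, every type over its union does not split over some $A_i$. We let $\kappa^*_\lambda(\K)$ be the least regular $\kappa\leq\lambda$ such that this holds at all regular cardinals in $[\kappa,\lambda]$, and $\infty$ if there is none.
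\end{defin}

An AEC is \emph{$\mu$-tame} if distinct Galois types over a model have distinct restrictions to some subset of cardinality at most $\mu$. It is \emph{tame} if it is $\LS(\K)$-tame.

\section{Main results}

\subsection{Algebraic results}\label{alg} In Subsections \ref{alg} and \ref{gaps}, $\K$ is a pushout class stable in $\lambda\geq\LS(\K)$, and all modules that we name are in $\K_{\leq\lambda}$.

\begin{defin}
$E$ is \emph{injective} if every homomorphism $M\to E$ extends to $N$ whenever $M\lea N$. By taking pushouts, it is equivalent to ask that $E$ be a direct summand of $N$ whenever $E\lea N$.
\end{defin}

For all modules with embeddings this is ordinary injectivity, by Baer's criterion. In general there are no ideals to test with, so we test one element at a time.

\begin{defin}
A \emph{pair over} $M$ is $p=(N,a)$ with $M\lea N$ and $a\in N$.
\begin{enumerate}
\item A homomorphism $g:M\to B$ \emph{kills} $p$ if it extends to $\tilde g:N\to B'$ with $B\lea B'$ and $\tilde g(a)=0$.
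\item $p$ is \emph{supported on} $D\lea M$ if the quotient map $M\to M/D$ kills $p$.
\item For $M\lea M'$, $p$ is \emph{solved in} $M'$ if there is a homomorphism $\varphi:N\to N'$ fixing $M$ with $M'\lea N'$ and $\varphi(a)\in M'$.
\end{enumerate}
\end{defin}

\begin{prop}\label{kill}
Let $p=(N,a)$ be a pair over $M$.
\begin{enumerate}
\item If $g$ kills $p$, so does every composite $fg$. In particular, if $p$ is supported on $D$ and $D\lea D'\lea M$, then $p$ is supported on $D'$.
\item If $g_1:M\to B_1$ and $g_2:M\to B_2$ kill $p$, so does $(g_1,g_2):M\to B_1\oplus B_2$.
\item If $f$ is a $\K$-embedding and $fg$ kills $p$, then $g$ kills $p$.
\item If $p$ is supported on $D$, $M\lea M'$, and some homomorphism $h:N\to M'$ fixes $D$, then $p$ is solved in $M'$.
\end{enumerate}
\end{prop}
\begin{proof}
Parts (1)--(3) follow from Proposition \ref{basic}. For (4), the map $\id-h:M\to M'$ factors through $M/D$. By (1) it extends to $\delta:N\to N'$ with $M'\lea N'$ and $\delta(a)=0$. Take $\varphi=h+\delta$.
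\end{proof}

\begin{lemma}\label{solve}
Let $(M_\alpha)_{\alpha\leq\lambda}$ be a continuous chain such that every pair over $M_\alpha$ is solved in $M_{\alpha+1}$. If $M_0\lea N$, then there is a homomorphism $N\to M_\lambda$ fixing $M_0$.

In particular, if $M$ is the union of a $(\lambda,\kappa)$-chain $(A_i)_{i<\kappa}$ and every pair over $M$ is supported on some $A_i$, then $M$ is injective.
\end{lemma}
\begin{proof}
Write $N=\{a_\alpha:\alpha<\lambda\}$. We build a continuous $\lea$-chain $(N_\alpha)_{\alpha\leq\lambda}$ and a continuous chain of submodules $Z_\alpha\subseteq N_\alpha$ such that
\[N_0=N,\quad Z_0=0,\quad M_\alpha\lea N_\alpha,\quad M_\alpha\oplus Z_\alpha\lea N_\alpha,\quad a_\alpha\in M_{\alpha+1}\oplus Z_{\alpha+1}.\]
Then $N\subseteq M_\lambda\oplus Z_\lambda$, and the projection to $M_\lambda$ is as required.

At limits take unions. At a successor step, pushing out along $M_\alpha\oplus Z_\alpha\to M_\alpha$ gives $M_\alpha\lea N_\alpha/Z_\alpha$. Solving the pair $(N_\alpha/Z_\alpha,a_\alpha+Z_\alpha)$ gives $\varphi:N_\alpha\to N'$ with $M_{\alpha+1}\lea N'$, which fixes $M_\alpha$, vanishes on $Z_\alpha$, and sends $a_\alpha$ into $M_{\alpha+1}$. Let $N_{\alpha+1}=N_\alpha\sqcup_{M_\alpha}N'$, and let $Z_{\alpha+1}$ be the kernel of the retraction $N_{\alpha+1}\to N'$ that extends $\varphi$. Then $Z_{\alpha+1}\cong N_{\alpha+1}/N'$ is in $\K$, so
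\[M_{\alpha+1}\oplus Z_{\alpha+1}\lea N'\oplus Z_{\alpha+1}=N_{\alpha+1}.\]
Moreover $Z_{\alpha+1}$ contains $Z_\alpha$ and $a_\alpha-\varphi(a_\alpha)$.

For the last statement, let $(N,a)$ be supported on $A_i$. Since $N$ maps into $A_{i+1}$ over $A_i$, the pair is solved in $M$ by Proposition \ref{kill}(4). Apply the first statement to the constant chain.
\end{proof}

The next lemma is the key step. Note that its chain need not be universal.

\begin{lemma}\label{key}
Let $\mu\leq\lambda$ be regular, and suppose that $\mu=\cf\lambda$ or that $L_\mu$ is injective. If $M$ is the union of a $\lea$-chain $(D_j)_{j<\mu}$, then every pair over $M$ is supported on some $D_j$.
\end{lemma}
\begin{proof}
We may assume that the chain is continuous. Put $D_\mu=M$, and let $q_j:D_{j+1}\to C_j=D_{j+1}/D_j$ be the quotient map. Build a continuous chain $(B_j)_{j\leq\mu}$ in $\K_\lambda$ with
\[B_{j+1}=B_j^+\oplus C_j^{(\lambda)},\]
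where $B_j^+$ is universal over $B_j$. Then $B=B_\mu$ is isomorphic to $L_\mu$. Let $\iota_\xi:C_j\to C_j^{(\lambda)}$ be the $\xi$-th inclusion.

For each $\eta:\mu\to\lambda$ define $f_\eta:M\to B$ with $f_\eta[D_j]\subseteq B_j$ by recursion. It is zero on $D_0$. On $D_{j+1}$ it is $(g_{\eta,j},\iota_{\eta(j)}q_j)$, where $g_{\eta,j}:D_{j+1}\to B_j^+$ is any extension of $f_\eta|_{D_j}$.

\smallskip
\emph{Claim.} If $\eta(j)\neq\zeta(j)$ for all $j\geq i$, then $f_\eta-f_\zeta$ induces a $\K$-embedding $M/D_i\to B/B_i$.

\smallskip
We show by induction on $j\in[i,\mu]$ that it induces a $\K$-embedding $D_j/D_i\to B_j/B_i$. The case $j=i$ and the limit steps are clear. At a successor step, $g_{\eta,j}-g_{\zeta,j}$ and $q_j$ induce a $\K$-embedding $D_{j+1}/D_i\to (B_j^+/B_i)\oplus C_j$, by the induction hypothesis and Lemma \ref{graph}. Our map is this one followed by $\id\oplus(\iota_{\eta(j)}-\iota_{\zeta(j)})$. The latter is a split embedding with complement isomorphic to $C_j^{(\lambda)}$, hence a $\K$-embedding. This proves the claim.

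\smallskip
Let $p=(N,a)$ be a pair over $M$. By Proposition \ref{kill}(3), it suffices to find $\eta,\zeta,i$ as in the claim such that $f_\eta-f_\zeta$, viewed as a map $M\to B/B_i$, kills $p$.

If $B$ is injective, let $\eta$ and $\zeta$ be distinct constant functions. Extend $f_\eta-f_\zeta$ to $N\to B$, and choose $i$ such that $B_i$ contains the image of $a$.

If $\mu=\cf\lambda$, the usual diagonal argument gives $\lambda^+$ functions $\mu\to\lambda$, any two of which differ at all large enough arguments. Let $B^+$ be universal over $B$. Extend each of the corresponding maps $f_\eta$ to $N\to B^+$. Two of the extensions agree at $a$, so some $f_\eta-f_\zeta$ kills $p$. Now use Proposition \ref{kill}(1).
\end{proof}

\begin{theorem}\label{inj}
Let $\K$ be a pushout class stable in $\lambda$ and let $\kappa\leq\lambda$ be regular. The following are equivalent.
\begin{enumerate}
\item $\kappa\in\Gamma_\lambda(\K)$.
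\item $L_\kappa$ is injective.
\item Splitting has local character at $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(A_i)_{i<\kappa}$ be a $(\lambda,\kappa)$-chain with union $M$.

$(1)\Rightarrow(2)$: The $(\lambda,\lambda)$-limit model is $L_{\cf\lambda}$, which is injective by Lemmas \ref{key} and \ref{solve}.

$(2)\Rightarrow(1)$: Let $E$ be injective. We claim that $(A_i\oplus E)_{i<\kappa}$ is a $(\lambda,\kappa)$-chain. Suppose $A_i\oplus E\lea N$. Pushing out along the projection to $A_i$ gives $A_i\lea N/E$. The projection to $E$ extends to $N$, which gives an isomorphism $N\to (N/E)\oplus E$ fixing $A_i\oplus E$. Embedding $N/E$ into $A_{i+1}$ over $A_i$ proves the claim.

So $L_\kappa\oplus E\cong L_\kappa$ for every $\kappa$ and every injective $E$. If $L_\kappa$ is injective, then $L_\kappa\cong L_\kappa\oplus L_{\cf\lambda}\cong L_{\cf\lambda}$.

$(2)\Rightarrow(3)$: Let $(N,a)$ be a pair over $M$. By Lemma \ref{key} it is supported on some $A_i$. Let $A_i\lea N_1,N_2\lea M$ and let $h:N_1\to N_2$ be an isomorphism fixing $A_i$. The map $h-\id:N_1\to N$ factors through $N_1/A_i\lea M/A_i$. By Propositions \ref{basic}(3) and \ref{kill}(1), it extends to $\delta:N\to N'$ with $N\lea N'$ and $\delta(a)=0$. So $\id+\delta$ extends $h$ and fixes $a$. The same applies to $h^{-1}$. By Lemma \ref{swap}, $h$ maps the type of $a$ over $N_1$ to the type of $a$ over $N_2$. Hence the type of $a$ over $M$ does not split over $A_i$.

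$(3)\Rightarrow(2)$: Let $(N,a)$ be a pair over $M$, and choose $i$ such that the type of $a$ over $M$ does not split over $A_i$. Let $h:M\to A_{i+1}$ be a $\K$-embedding fixing $A_i$. By non-splitting, $h$ extends to $h_1:N\to N'$ with $N\lea N'$ and $h_1(a)=a$. By universality it also extends to $h_2:N\to A_{i+2}$. Then $\id-h_1+h_2$ fixes $M$ and sends $a$ into $M$. So every pair over $M$ is solved in $M$, and Lemma \ref{solve} applies.
\end{proof}

\subsection{Gaps}\label{gaps} We now extract an ultrafilter from a limit model that is not injective. Write $\Gamma=\Gamma_\lambda(\K)$.

\begin{theorem}\label{gap}
Let $\nu<\kappa\leq\lambda$ be regular and suppose $\kappa\notin\Gamma$. Then there is an ultrafilter on $\kappa$ that contains no set of cardinality less than $\nu$ and is $\mu$-indecomposable for every $\mu\in\Gamma$ with $\mu\geq\nu$.
\end{theorem}
\begin{proof}
We assume that there is no such ultrafilter and show that $L_\kappa$ is injective.

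Let $\cP=[\kappa]^{<\nu}$. The letters $\cX,\cY$ range over the non-empty subsets of $\cP$ that are closed under subsets. A \emph{system} is a module $S\in\K_\lambda$ with a family of submodules $(S_u)_{u\in\cP}$, increasing in $u$, such that the sums $S_\cX=\sum_{u\in\cX}S_u$ satisfy
\[S_\cP=S,\qquad S_\cX\lea S,\qquad S_\cX\cap S_\cY=S_{\cX\cap\cY}.\]
Any $S\in\K_\lambda$ is a system if we put $S_u=S$ for all $u$.

Given a system $S$, a set $u\in\cP$ and $S_u\lea N$, we \emph{attach $N$ at $u$} as follows. Let $S'=S\sqcup_{S_u}N$. Put $S'_v=S_v+N$ if $u\subseteq v$, and $S'_v=S_v$ otherwise. We check that $S'$ is a system. If $u\notin\cX$, then $S'_\cX=S_\cX\lea S'$. If $u\in\cX$, then $S'_\cX=S_\cX+N$, and $S'$ is the pushout of $S_\cX\lea S$ along $S_\cX\to S'_\cX$; so again $S'_\cX\lea S'$. The formula for intersections follows from $S\cap N=S_u$ and the modular law.

Taking unions of each $S_u$ at limit steps, any sequence of attachments of length less than $\lambda^+$ also yields a system.

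\smallskip
\emph{Claim 1.} Every pair $p$ over a system $S$ is supported on some $S_u$.

\smallskip
For $X\subseteq\kappa$ let $S(X)=\bigcup\{S_u:u\in[X]^{<\nu}\}$. Let $\cF$ be the set of all $X$ such that $p$ is supported on $S(X)$. It contains $\kappa$ and is closed under supersets.

Let $X,Y\in\cF$ and $D=S(X\cap Y)=S(X)\cap S(Y)$. Since $S(X)+S(Y)\lea S$, the natural map $S(Y)/D\to S/S(X)$ is a $\K$-embedding. By Lemma \ref{graph}, so is the natural map $S/D\to S/S(X)\oplus S/S(Y)$. Hence $X\cap Y\in\cF$ by Proposition \ref{kill}(2) and (3).

Let $\mu\in\Gamma$ with $\mu\geq\nu$, and let $\kappa$ be the union of an increasing chain $(X_j)_{j<\mu}$. Each $u\in\cP$ lies in some $X_j$, so $S=\bigcup_{j<\mu}S(X_j)$. By Theorem \ref{inj} and Lemma \ref{key}, some $X_j$ is in $\cF$.

If $\cF\cap\cP$ were empty, then $\cF\cup\{\kappa\setminus u:u\in\cP\}$ would extend to an ultrafilter of the kind we assumed not to exist. This proves Claim 1.

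\smallskip
\emph{Claim 2.} Let $S$ be a system and $i<\kappa$. By a sequence of fewer than $\lambda^+$ attachments, all at sets containing $i$, we can obtain a system that is universal over $S$.

\smallskip
Let $S^+$ be universal over $S$. For each $a\in S^+$, Claim 1 gives $u_a\in\cP$ such that $(S^+,a)$ is supported on $S_{u_a}$. Enlarging $u_a$, we may assume $i\in u_a$. Go through the elements $a\in S^+$ in turn. If $T$ is the system reached so far, attach $T_{u_a}\sqcup_{S_{u_a}}S^+$ at $u_a$. Call the result $M_1$.

For each $a$ there is a homomorphism $S^+\to M_1$ fixing $S_{u_a}$. So $(S^+,a)$ is solved in $M_1$ by Proposition \ref{kill}(4). As $S^+$ is universal, every pair over $M_0=S$ is solved in $M_1$.

Repeating this $\lambda$ times gives a chain of systems $(M_\alpha)_{\alpha\leq\lambda}$ as in Lemma \ref{solve}. Let $G$ be a $\lambda$-limit model. One more attachment at $\{i\}$ produces $M_\lambda\oplus G$. If $S\lea N$, there is $h:N\to M_\lambda$ fixing $S$. By Lemma \ref{graph}, $N$ has a $\K$-embedding into $M_\lambda\oplus N/S$ over $S$, and $N/S$ has a $\K$-embedding into $G$. This proves Claim 2.

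\smallskip
Build a continuous chain of systems $(S^i)_{i\leq\kappa}$, where $S^{i+1}$ is obtained from $S^i$ and $i$ by Claim 2. Then $(S^i)_{i<\kappa}$ is a $(\lambda,\kappa)$-chain. By Claim 1, every pair over $S^\kappa$ is supported on some $S^\kappa_u$. Choose $i<\kappa$ with $u\subseteq i$. From $S^i$ onwards no attachment is made at a subset of $u$, so $S^\kappa_u=S^i_u\subseteq S^i$. By Lemma \ref{solve}, $S^\kappa$ is injective.
\end{proof}

\begin{cor}\label{nogap}
Let $\K$ be a pushout class stable in $\lambda$.
\begin{enumerate}
\item If $\nu\in\Gamma$ and $\nu^+\leq\lambda$, then $\nu^+\in\Gamma$.
\item If $\lambda\leq\aleph_\omega$, or if there is no inner model with a measurable cardinal, then $\Gamma=\Reg\cap[\kappa^*_\lambda(\K),\lambda]\neq\emptyset$. Thus Conjecture \ref{conj} holds for $\K$ and $\lambda$.
\item If $\aleph_0\in\Gamma$, then the least regular $\kappa\leq\lambda$ outside $\Gamma$, if there is one, is measurable.
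\end{enumerate}
\end{cor}
\begin{proof}
Suppose $\nu<\kappa\leq\lambda$ are regular, $\nu\in\Gamma$ and $\kappa\notin\Gamma$. Restrict the ultrafilter of Theorem \ref{gap} to a member of least cardinality $\kappa'$. The result is uniform and $\nu$-indecomposable, so $\nu<\kappa'\leq\kappa$.

By Fact \ref{uf}(2), $\kappa\neq\nu^+$, which gives (1). By Fact \ref{uf}(3), there is an inner model with a measurable cardinal. So $\Gamma$ is closed upwards in $\Reg\cap[\aleph_0,\lambda]$ under either hypothesis of (2). It contains $\cf\lambda$, and its minimum is $\kappa^*_\lambda(\K)$ by Theorem \ref{inj}.

For (3), take $\nu=\aleph_0$. The ultrafilter on $\kappa$ is non-principal, and it is $\kappa$-complete by Fact \ref{uf}(1).
\end{proof}

\subsection{Classes built from ultrafilters}\label{build} Fix a non-principal ultrafilter $U$ on a set $\Sigma$, and let $J$ be the set of subsets of $\Sigma$ that are not in $U$. We first find a module that detects membership in $U$.

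Let $k$ be the field with two elements and let $T$ be the $k$-vector space with basis $(t_Y)_{Y\in J}$. Let $\Lambda$ be the product ring $\operatorname{End}_k(T)^\Sigma$. For $s\in\Sigma$, let $E_s$ be $T$ with $\Lambda$ acting through the $s$-th coordinate, and write $t^s_Y$ for $t_Y\in E_s$. The $E_s$ are pairwise non-isomorphic simple modules with endomorphism ring $k$.

Let $\cS$ be the class of direct sums of copies of the $E_s$. It is closed under submodules, quotients and unions of chains. Put
\[X_Y=\bigoplus_{s\in Y}E_s,\qquad X=X_\Sigma,\qquad P=\prod_{Y\in J}X_Y,\]
and let $\iota:X\to P$ be given by the projections $X\to X_Y$. It is injective because $J$ contains the singletons. Let $Q=P/\iota[X]$.

Call a homomorphism $g$ with domain $X$ \emph{null} if $\{s:g[E_s]\neq0\}\in J$. For $D\in\cS$ put
\[F(D)=\Hom_\Lambda(X,D)/\{\text{null maps}\}=\prod_{s\in\Sigma}\Hom_\Lambda(E_s,D)\big/U.\]
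This is a functor of $D$, and it preserves inclusions.

\begin{lemma}\label{test}
Let $D\in\cS$. A homomorphism $g:X\to D$ has the form $\varphi\iota$ for some $\varphi:P\to D$ if and only if it is null.
\end{lemma}
\begin{proof}
A null map factors through the projection $X\to X_Y$ for some $Y\in J$, hence through $\iota$.

Conversely, let $g=\varphi\iota$. Let $\pi_Y\in\Lambda$ act on every $E_s$ as the coordinate projection onto $kt_Y$. Let $\sigma\in\Lambda$ act on every $E_s$ by sending all $t_Y$ to $t_\emptyset$. For $d\in D$, only finitely many $\pi_Yd$ are non-zero, and their sum is $d$.

Let $J_0$ be the set of $Y\in J$ such that $\varphi$ is non-zero on the factor $X_Y$ of $P$. For $Y\in J_0$, choose $s(Y)\in Y$ such that $\varphi$ is non-zero, hence injective, on the summand $E_{s(Y)}$ of this factor. Let $x\in P$ have $Y$-th coordinate $t_Y^{s(Y)}$ for $Y\in J_0$, and $0$ elsewhere. For $Y\in J_0$, the only non-zero coordinate of $\pi_Yx$ is the $Y$-th, and it equals $t_Y^{s(Y)}$. So $\pi_Y\varphi(x)\neq0$ for all $Y\in J_0$. Therefore $J_0$ is finite and $\bigcup J_0\in J$.

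Now let $s\notin\bigcup J_0$. Let $y\in P$ have $Y$-th coordinate $t^s_Y$ if $s\in Y$, and $0$ otherwise. Each $\pi_Yy$ lies in the factor $X_Y$, and it is zero if $Y\in J_0$. So $\pi_Y\varphi(y)=0$ for all $Y$, and $\varphi(y)=0$. Since $\sigma y=\iota(t^s_\emptyset)$, we get $g(t^s_\emptyset)=0$. Thus $g[E_s]=0$.
\end{proof}

Let $Q^*=\Hom_k(Q,k)$, a $(k,\Lambda)$-bimodule, and let
\[R=\begin{pmatrix}\Lambda&0\\ Q^*&k\end{pmatrix}.\]
Note that $|P|\leq\card(R)$ and $2^{|\Sigma|}\leq\card(R)$. An $R$-module is a triple $A=(M,W,\rho)$, where $M$ is a $\Lambda$-module, $W$ is a $k$-vector space and $\rho:M\to\Hom_k(Q^*,W)$ is $\Lambda$-linear. We regard $Q\otimes_kW$ as a submodule of $\Hom_k(Q^*,W)$ in the natural way.

\begin{defin}
$\K_U$ is the class of $R$-modules $(M,W,\rho)$ such that:
\begin{enumerate}
\item $\rho[M]=Q\otimes_kW$ and $D=\ker\rho$ is in $\cS$.
\item Every $w\in W$ has a \emph{lift}: a homomorphism $\ell_w:P\to M$ with $\rho\ell_w(x)=(x+\iota[X])\otimes w$ for all $x\in P$.
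\end{enumerate}
It is ordered by the submodule relation.
\end{defin}

\begin{lemma}
$\K_U$ is a tame pushout class with $\LS(\K_U)=\card(R)$.
\end{lemma}
\begin{proof}
The class is closed under isomorphisms, finite direct sums and unions of chains.

Let $C$ be a subset of $(M,W,\rho)\in\K_U$. Choose a subspace $W_0$ of cardinality at most $|C|+\aleph_0$ that contains the $W$-components of $C$, and such that $\rho$ maps the $M$-components of $C$ into $Q\otimes W_0$. Let $M_0$ be generated by these $M$-components and by the image of one lift for each $w\in W_0$. Then $(M_0,W_0,\rho|_{M_0})$ is in $\K_U$, contains $C$, and has cardinality at most $|C|+\card(R)$. So $\K_U$ is an AEC.

If $A'\subseteq A$ are both in $\K_U$, the snake lemma gives an exact sequence
\[0\to D/D'\to M/M'\to Q\otimes(W/W')\to0,\]
and lifts pass to the quotient. So $A/A'\in\K_U$. The pushout of $A'\subseteq A$ along $A'\to B$ is the quotient of $A\oplus B$ by a copy of $A'$. Hence $\K_U$ is a pushout class.

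For tameness, let $A\subseteq N,N'$ be in $\K_U$. Suppose $a\in N$ and $a'\in N'$ have the same type over all subsets of $A$ of cardinality at most $\card(R)$. Closing off in $\omega$ steps, find $a\in N_0\subseteq N$, $a'\in N_0'\subseteq N'$ and $A_0=N_0\cap A=N_0'\cap A$, all in $\K_U$ and of cardinality at most $\card(R)$. Embed $N_0$ and $N_0'$ into some $H\in\K_U$ over $A_0$, identifying $a$ with $a'$. The modules $N_0+A\cong N_0\sqcup_{A_0}A$ and $N_0'+A\cong N_0'\sqcup_{A_0}A$ are in $\K_U$. They embed into $H\sqcup_{A_0}A$ over $A$, identifying $a$ with $a'$. So the types over $A$ are equal.
\end{proof}

For $A=(M,W,\rho)\in\K_U$ and $w\in W$, the map $\ell_w\iota$ takes values in $D$. Let $e(w)$ be its class in $F(D)$. Two lifts of $w$ differ by a map $P\to D$, so $e(w)$ is well defined by Lemma \ref{test}. The map $e:W\to F(D)$ is linear. We call $(D,W,e)$ the \emph{invariant} of $A$.

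\begin{lemma}\label{inv}\
\begin{enumerate}
\item Every triple $(D,W,e)$ with $D\in\cS$ and $e:W\to F(D)$ linear is the invariant of a member of $\K_U$.
\item Let $A,A'\in\K_U$ have invariants $(D,W,e)$ and $(D',W',e')$. Homomorphisms $\alpha:D\to D'$ and $\psi:W\to W'$ are induced by a homomorphism $A\to A'$ if and only if $F(\alpha)e=e'\psi$. This homomorphism is injective, or bijective, if both $\alpha$ and $\psi$ are.
\item If $\lambda\geq\card(R)$ and $A$ has cardinality at most $\lambda$, then $A$ is injective in $(\K_U)_{\leq\lambda}$ if and only if $e$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a basis of $W$.

(1) For $w\in\mathcal B$, choose $g_w:X\to D$ representing $e(w)$. Let $M$ be the pushout of $X^{(\mathcal B)}\to P^{(\mathcal B)}$ along $(g_w)_{w\in\mathcal B}$, and let $\rho$ be its natural map onto $Q^{(\mathcal B)}=Q\otimes W$.

(2) The condition is necessary because homomorphisms send lifts to lifts. Conversely, for $w\in\mathcal B$ choose a lift $\ell_w$ of $w$ and a lift $\ell'_w$ of $\psi(w)$. The map $\alpha\ell_w\iota-\ell'_w\iota:X\to D'$ is null. By Lemma \ref{test}, we can add a map $P\to D'$ to $\ell'_w$ so that $\alpha\ell_w\iota=\ell'_w\iota$. Now $M$ is the pushout of $X^{(\mathcal B)}\to P^{(\mathcal B)}$ along $(\ell_w\iota)_{w\in\mathcal B}$. So $\alpha$ and the $\ell'_w$ induce a map $M\to M'$, which together with $\psi$ is a homomorphism $A\to A'$. The last assertion is the five lemma.

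(3) For $\xi\in F(D)$, parts (1) and (2) give an extension $A_\xi$ of $A$ with invariant $(D,W\oplus k,(e,\xi))$. A retraction $A_\xi\to A$ shows that $\xi\in e[W]$.

Conversely, suppose that $e$ is onto and $A\subseteq A'$. Choose a retraction $\alpha:D'\to D$. As $e$ is onto, there is a retraction $\psi:W'\to W$ with $e\psi=F(\alpha)e'$. By (2), these come from a homomorphism $A'\to A$, whose restriction to $A$ is an automorphism. So $A$ is a direct summand of $A'$.
\end{proof}

\begin{theorem}\label{real}
The tame pushout class $\K_U$ is stable in every $\lambda\geq\card(R)$ with $|\lambda^\Sigma/U|=\lambda$. For every stability cardinal $\lambda$,
\[\Gamma_\lambda(\K_U)=\{\kappa\leq\lambda \text{ regular}: U\text{ is }\kappa\text{-indecomposable}\}.\]
\end{theorem}
\begin{proof}
Assume $|\lambda^\Sigma/U|=\lambda\geq\card(R)$. Then $|F(D)|\leq\lambda$ whenever $|D|\leq\lambda$. Let $G$ have invariant
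\[(X^{(\lambda)},\ F(X^{(\lambda)})\oplus k^{(\lambda)},\ \text{first projection}).\]
By Lemma \ref{inv}(2), every member of $\K_U$ of cardinality at most $\lambda$ embeds into $G$. Any $A$ of cardinality $\lambda$ with invariant $(D,W,e)$ is contained in an injective $I$ of cardinality $\lambda$, with invariant $(D,W\oplus F(D),(e,\id))$. If $A\subseteq N$ are in $(\K_U)_\lambda$, then $N$ maps to $I$ over $A$, so it embeds into $I\oplus N/A$ over $A$ by Lemma \ref{graph}. Hence $I\oplus G$ is universal over $A$, and $\K_U$ is stable in $\lambda$.

Now let $\lambda$ be any stability cardinal. Let $(A_i)_{i<\kappa}$ be a $(\lambda,\kappa)$-chain with invariants $(D_i,W_i,e_i)$, and let $(D,W,e)$ be the invariant of its union. Put $V_{s,i}=\Hom_\Lambda(E_s,D_i)$ and $V_s=\Hom_\Lambda(E_s,D)$. Since $E_s$ is cyclic, $(V_{s,i})_{i<\kappa}$ is a continuous chain with union $V_s$.

By universality, $A_{i+1}$ contains copies over $A_i$ of the extensions $(A_i)_\xi$ for $\xi\in F(D_i)$. It also contains a copy over $A_i$ of the direct sum of $A_i$ with a module of invariant $(X^{(\lambda)},k^{(\lambda)},0)$. Therefore
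\begin{equation}\label{image}
e[W]=\bigcup_{i<\kappa}\Big(\prod_{s\in\Sigma}V_{s,i}\big/U\Big),\qquad \dim V_{s,i+1}/V_{s,i}=\lambda,\qquad\dim\ker e=\lambda.
\end{equation}
For $v\in\prod_sV_s$, let $h_v(s)$ be the least $i$ with $v_s\in V_{s,i+1}$. Every function $\Sigma\to\kappa$ has the form $h_v$. By \eqref{image}, the class of $v$ is in $e[W]$ if and only if $h_v$ is bounded on a member of $U$. So $e$ is onto if and only if $U$ is $\kappa$-indecomposable. Conclude by Lemma \ref{inv}(3) and Theorem \ref{inj}.
\end{proof}

\begin{cor}\label{false}\
\begin{enumerate}
\item If $\theta$ is measurable, there is a tame stable pushout class $\K$ with $\LS(\K)>\theta$ such that $\Gamma_\lambda(\K)=(\Reg\cap[\aleph_0,\lambda])\setminus\{\theta\}$ for every stability cardinal $\lambda$. In particular, Conjecture \ref{conj} fails.
\item The failure of Conjecture \ref{conj} for some pushout class is equiconsistent with the existence of a measurable cardinal.
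\item Relative to a supercompact cardinal, it is consistent that for some pushout class $\Gamma_\lambda$ contains $\aleph_1$ and $\aleph_{\omega+2}$ but not $\aleph_{\omega+1}$.
\end{enumerate}
\end{cor}
\begin{proof}
A $\theta$-complete non-principal ultrafilter on $\theta$ is $\kappa$-decomposable only for $\kappa=\theta$, which gives (1). Part (2) follows from (1) and Corollary \ref{nogap}. Part (3) follows from Fact \ref{uf}(4).
\end{proof}

\begin{remark}
In the class of Corollary \ref{false}(1), splitting has local character at $\aleph_0$ and at $\theta^+$ but not at $\theta$, in every stability cardinal. So the class of cardinals $\underline\chi(\K)$ of \cite{Va} has a gap.

Moreover, a strong limit cardinal $\lambda>\card(R)$ is a stability cardinal if and only if $\cf\lambda\neq\theta$. Indeed, if $\cf\lambda\neq\theta$, then every function $\theta\to\lambda$ is bounded on a member of $U$, so $|\lambda^\theta/U|=\lambda$. For the converse, $\cf\lambda\in\Gamma_\lambda$ whenever the class is stable in $\lambda$.
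\end{remark}

\subsection{The number of limit models} We first show that $\aleph_0$-tameness excludes all of this behaviour.

\begin{theorem}\label{count}
Let $\K$ be an $\aleph_0$-tame pushout class stable in $\lambda$. Then $\kappa^*=\kappa^*_\lambda(\K)\leq\cf\lambda$, and for regular $\kappa<\kappa'\leq\lambda$,
\[L_\kappa\cong L_{\kappa'}\iff\kappa\geq\kappa^*.\]
Hence there are exactly $|\Reg\cap[\aleph_0,\kappa^*)|+1$ non-isomorphic $\lambda$-limit models. This number is $n+1$ if and only if $\aleph_n$ is the least $\kappa$ such that $L_\kappa$ is injective.
\end{theorem}
\begin{proof}
Let $(N,a)$ be a pair over $M$ and let $g:M\to B$ be a homomorphism. Say that $g$ kills the pair \emph{on} $C\subseteq M$ if some homomorphism $\varphi$ from $N$ to a $\K$-extension $B'$ of $B$ agrees with $g$ on $C$ and sends $a$ to $0$.

We claim that if this holds for all countable $C$, then $g$ kills the pair. The map $j=(\id,g):M\to N\oplus B$ is a $\K$-embedding. For countable $C$, apply Lemma \ref{swap} to $(\id,\varphi):N\to N\oplus B'$ and the projection $N\oplus B\to N$. It shows that $j$ maps the type of $a$ over $C$ to the type of $(a,0)$ over $j[C]$. By tameness, $j$ extends to $f:N\to N'$ with $N\oplus B\lea N'$ and $f(a)=(a,0)$. Then $f-(\id,0)$ extends $(0,g)$ and sends $a$ to $0$. This proves the claim.

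Now let $\kappa\notin\Gamma=\Gamma_\lambda(\K)$ be regular, and let $(A_i)_{i<\kappa}$ be a $(\lambda,\kappa)$-chain with union $M$. By Lemma \ref{solve}, some pair $(N,a)$ over $M$ is supported on no $A_i$. By the claim, there are countable sets $C_i\subseteq M$ such that $M\to M/A_i$ does not kill the pair on $C_i$. In particular:
\begin{equation}\label{star}
\text{no homomorphism $h:N\to M$ fixes $C_i$ and sends $a$ into $A_i$.}
\end{equation}

Suppose $M$ is also the union of a $(\lambda,\kappa')$-chain $(B_j)_{j<\kappa'}$ with $\kappa'>\kappa$ regular. Some $B_j$ contains all the $C_i$, and there is $h:N\to B_{j+1}$ fixing $B_j$. As $h(a)$ lies in some $A_i$, this contradicts \eqref{star}. So $L_\kappa\not\cong L_{\kappa'}$.

Next let $\nu<\kappa$ be regular. Choose an increasing sequence $(i_\xi)_{\xi<\nu}$ with $C_{i_\xi}\subseteq A_{i_{\xi+1}}$, and let $\delta<\kappa$ be its supremum. A retraction $N\to A_\delta$ would contradict \eqref{star} for some $i_\xi$. So $A_\delta\cong L_\nu$ is not injective, and $\nu\notin\Gamma$.

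Thus $\Gamma$ is closed upwards. It contains $\cf\lambda$, and its minimum is $\kappa^*$ by Theorem \ref{inj}. The theorem follows.
\end{proof}

Let $\gamma(R)$ be the least infinite cardinal such that every left ideal of a ring $R$ has fewer than $\gamma(R)$ generators. The next corollary contains Theorem 3.17 and Lemma 3.19 of \cite{Ma}, and it also covers $\lambda=\card(R)+\aleph_0$.

\begin{cor}\label{rmod}
If the class of all $R$-modules with embeddings is stable in $\lambda\geq\card(R)+\aleph_0$, then it has exactly $|\Reg\cap[\aleph_0,\gamma(R))|+1$ non-isomorphic $\lambda$-limit models.
\end{cor}
\begin{proof}
The type of $a$ over $M$ is determined by the equations $ra=m$ that hold, so the class is $\aleph_0$-tame. By \cite[2.2, 3.2, 3.4]{Ma}, for regular $\kappa\leq\lambda$ the module $L_\kappa$ is injective if and only if $\kappa\geq\gamma(R)$. So $\kappa^*$ is the least regular cardinal that is at least $\gamma(R)$. Apply Theorem \ref{count}.
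\end{proof}

Without $\aleph_0$-tameness, the limit models that are not injective may also be isomorphic to one another.

\begin{theorem}\label{collapse}
If $U$ is non-principal and countably complete, then $\K_U$ has exactly two $\lambda$-limit models in every stability cardinal $\lambda$.
\end{theorem}
\begin{proof}
By Theorem \ref{real} and Fact \ref{uf}(1), both injective and non-injective limit models occur. The injective ones are isomorphic by Theorem \ref{inj}.

Let $U$ be $\kappa$-decomposable, so $\kappa>\aleph_0$, and keep the notation of \eqref{image}. The ultrapower $\kappa^\Sigma/U$ is well-ordered. So there is a function $h:\Sigma\to\kappa$ that is least modulo $U$ among those bounded on no member of $U$. By minimality we may assume that every $h(s)$ is a non-zero limit ordinal. A function is then bounded on a member of $U$ if and only if it is below $h$ modulo $U$. Put $V^*_s=V_{s,h(s)}$. By continuity and \eqref{image},
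\[e[W]=\prod_{s\in\Sigma}V_s^*\big/U,\qquad \dim V_s^*=\dim V_s/V_s^*=\dim\ker e=\lambda.\]
Since $D\cong\bigoplus_sE_s\otimes V_s$, this determines $(D,W,e)$ up to isomorphism, independently of $\kappa$. Apply Lemma \ref{inv}(2).
\end{proof}

\begin{remark}\label{two}
Let $\theta_1<\theta_2$ be measurable, let $U_i$ be a $\theta_i$-complete non-principal ultrafilter on $\theta_i$, and let $U$ be their product. Then $U$ is countably complete and is decomposable exactly at $\theta_1$ and $\theta_2$. So in $\K_U$ we have $L_{\theta_1}\cong L_{\theta_2}$, although splitting has local character at neither cardinal.
\end{remark}

Finally, we show in ZFC that Corollary \ref{nogap}(2) does not extend to all AECs.

\begin{example}\label{orders}
Let $\lambda=\lambda^{\aleph_0}$ be infinite, and let $I$ be ${}^\omega\lambda$ ordered lexicographically. Write $I\cdot\alpha$ for $\alpha$ consecutive copies of $I$. We use three observations.
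\begin{enumerate}
\item Non-empty bounded subsets of $I\cdot\alpha$ have suprema, which are computed coordinate by coordinate.
\item $I\cong I\cdot\lambda$. Every final segment $[x,\infty)$ of $I$ consists of a point followed by a reversed $\omega$-sequence of copies of $I\cdot\lambda$. So all these segments are isomorphic to $I$.
\item For $0<\alpha<\lambda^+$, we have $I\cdot\alpha\cong I$ if $\alpha$ is a successor, and $I\cdot\alpha\cong I\cdot\cf\alpha$ otherwise. This follows by induction, because $I\cdot\beta+I\cong I$ for $\beta\leq\lambda$, and a limit $\alpha$ is a sum of $\cf\alpha$ smaller successor ordinals.
\end{enumerate}
Let $\K$ consist of the orders isomorphic to $I\cdot\alpha$ with $1\leq\alpha\leq\lambda^+$. Let $M\lea N$ mean that $M$ is an initial segment of $N$. If also $M\neq N$, then $N\setminus M\in\K$ by (1) and (2). So $\K$ is an AEC with $\LS(\K)=\lambda$, and $\K_\lambda$ has amalgamation, joint embedding and no maximal models. By (3), $M+I$ is universal over $M\in\K_\lambda$. Hence $\K$ is stable in $\lambda$ and $L_\kappa\cong I\cdot\kappa$. Comparing cofinalities gives $\Gamma_\lambda(\K)=\{\cf\lambda\}$.

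Let $(A_i)_{i<\kappa}$ be any $(\lambda,\kappa)$-chain with union $M$, and let $a$ be the least element of $M+I$ above $M$. For each $i$, there is an isomorphism fixing $A_i$ from $M$ onto a proper initial segment $M'$ of $M$. Being the least element above the base is a property of the Galois type. It holds for $a$ over $M$ but not over $M'$. So the type of $a$ over $M$ splits over every $A_i$. Therefore $\kappa^*_\lambda(\K)=\infty$, and the second assertion of Conjecture \ref{conj} fails.
\end{example}

In this example $\Gamma_\lambda(\K)$ is still an interval. We leave two questions open.

\begin{probl}
Assume there is no inner model with a measurable cardinal.
\begin{enumerate}
\item Is $\Gamma_\lambda(\K)$ an interval for every AEC that is stable in $\lambda$ and has amalgamation, joint embedding and no maximal models in $\lambda$?
\item Does Theorem \ref{count} hold for every pushout class, without $\aleph_0$-tameness?
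\end{enumerate}
\end{probl}

\end{document}
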